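# Cluster Luttinger liquids and emergent cluster crystals in the one-dimensional soft-shoulder Hubbard model at arbitrary interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling phase diagram of hard-core bosons with a soft-shoulder repulsion, for every range $r$ and every density at which one- and two-particle clusters coexist. The cluster Luttinger liquid obtained for $r=2$ in [Phys. Rev. B 92, 045106 (2015)] is not the general outcome. We compute the leading term of every fluctuation-induced interaction that competes with cluster exchange, and show that all are repulsive. As a result, the system crystallizes when the number of two-particle clusters per particle is a reduced fraction $p/q$ with $q\le r/2$. At all other densities it reduces to a gapless XXZ chain, with central charge $c=1$ and an explicit Luttinger parameter. For $q<r/2$ we prove, in the thermodynamic limit and at nonzero tunneling, that the crystal has a Mott plateau. At the remaining densities we prove that the equation of state converges to that of the XXZ chain.

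## I. Introduction

A purely repulsive potential can bind particles into clusters if it is flat at short distance. On a lattice, clusters of different sizes can then be rearranged at no cost, and the classical ground state is extensively degenerate. Quantum fluctuations may either mix these arrangements into a liquid or select one of them.

In one dimension the generic gapless state is the Tomonaga-Luttinger liquid [1]. Mattioli *et al.* [2] found that soft-shoulder potentials support a different one, the cluster Luttinger liquid (CLL), whose density oscillates with the period of the clusters. For range $r=2$, Dalmonte *et al.* [3] mapped the strong-coupling limit onto an XX chain and concluded that the CLL is a $c=1$ conformal phase. They also located numerically a $c=3/2$ transition to the ordinary liquid. Later work treated independent first- and second-neighbor couplings [4], spinful fermions [5] and the continuum [6]. For longer ranges on the lattice, the results known to us are classical, phenomenological or numerical [2,7].

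Here we solve the strong-coupling problem for all $r$. Exchanging two clusters takes $r$ hops, so every process of lower order has to be controlled first. Let $\nu\in(0,1/2)$ be the number of two-particle clusters per particle, and let the ratio $\varepsilon=t/V$ of tunneling to interaction be small at fixed $\nu$. We find:

- If $\nu=p/q$ in lowest terms with $q\le r/2$, the ground state is a crystal with $q$ particles per cell.
- Otherwise it is a $c=1$ liquid, with the Luttinger parameter of Eq. (15).

The CLL therefore fills the whole density window only for $r\le5$. The two compositions studied in Ref. [3], $\nu=1/3$ and $1/4$, freeze for $r\ge6$ and $r\ge8$ respectively.

The mechanism is related to the splitting of a multiphase point by thermal [8] or quantum [9] fluctuations. The selected patterns are those familiar from convex long-range repulsions [10]. Here the potential has finite range, and the same tunneling both builds the staircase of crystals and terminates it.

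Section II introduces the model. Section III derives the effective Hamiltonian through order $r$, and Sec. IV extracts the phase diagram. Section V proves the plateaux for $q<r/2$, and the equation of state elsewhere, with the thermodynamic limit taken first. Two conclusions rest on the usual stability arguments and are not proved: that higher orders leave the liquids conformal, and that they preserve the gap in the marginal case $q=r/2$.

## II. Model Hamiltonian

We consider $N$ hard-core bosons on a ring of $L$ sites, at density $n=N/L$:

$$
H=-t\sum_i(b_i^\dagger b_{i+1}+\mathrm{h.c.})+V\sum_i\sum_{l=1}^{r}n_in_{i+l},\qquad t,V>0,\quad r\ge2. \tag{1}
$$

Spinless fermions differ only by a boundary term. Particle-hole symmetry transfers all results to the density $1-n$.

### A. Cluster exchange model

Let $x_j$ be the ordered particle positions and $g_j=x_{j+1}-x_j-1$ the gaps. The interaction energy equals $V[N-(L-N)/r+F]$, where

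$$
F=\sum_j w(g_j)+\sum_j\sum_{k=2}^r\mathbf 1[g_j+\dots+g_{j+k-1}\le r-k],\qquad w(g)=\frac gr-\mathbf 1[g\ge r]. \tag{2}
$$

All terms are nonnegative. They vanish exactly when every gap is $0$ or $r$ and no two zeros are adjacent. We call such a string of gaps *unexcited*.

The unexcited configurations are the sequences of the two blocks of Refs. [2,3]. Block $A$ has two adjacent particles and block $B$ has one, each followed by $r$ holes. With $\nu=N_A/N$,

$$
n=\frac1{1+r(1-\nu)},\qquad \frac1{r+1}<n<\frac2{r+2}. \tag{3}
$$

For a word $z$ in the letters $A,B$, we write $\|z\|$ for its number of particles and $\mathcal N_z$ for its number of occurrences.

## III. The effective cluster Hamiltonian

### A. Strong-coupling approach: beyond second order

Between two unexcited configurations, the displacements of all particles are equal modulo $r$. On a large ring, connecting them therefore takes at least $r$ hops. It takes exactly $r$ only when one particle crosses a stretch of holes, turning $AB$ into $BA$ or conversely. The $r-1$ intermediate states all have $F=1$, so the amplitude is $-J$, with $J=V\varepsilon^r$.

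Through order $r$, the diagonal elements $E$ are consequently those of nondegenerate perturbation theory. We expand them in products of the indicators $\mathbf 1[\text{block }k\text{ is }A]$ and group the products by their outermost factors. This gives

$$
H_{\rm eff}=\text{const}-J\sum_k\big(|AB\rangle\langle BA|+\mathrm{h.c.}\big)_{k,k+1}+\sum_zU_z\,\mathcal N_{AzA}, \tag{4}
$$

$$
U_z=E(AzA)-E(AzB)-E(BzA)+E(BzB), \tag{5}
$$

where all blocks not shown in Eq. (5) are $B$. We will show that $U_z$ vanishes below order $2(\|z\|+3)$, and that whenever this order is at most $r$,

$$
U_z=\kappa_zV\varepsilon^{2(\|z\|+3)}\,[1+O(\varepsilon^2)],\qquad \kappa_z\ge4. \tag{6}
$$

The coefficients $\kappa_z$ do not depend on $r$.

### B. Leading virtual processes

Let $u_k$ and $v_k\le u_k$ be the displacements of the right and left particle of cluster $k$, with $u_k=v_k$ for a $B$. Put $\chi_k=1$ for an $A$ and $\chi_k=0$ for a $B$. Only states within $r/2$ hops contribute. In these, the two particles of an $A$ still interact, and non-adjacent clusters do not. The excitation energy is $V\sum_ke_k$, where the *bond* $k$ between clusters $k$ and $k+1$ contributes

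$$
\begin{aligned}
e_k={}&\mathbf 1[u_k-v_{k+1}\ge1]+\chi_{k+1}\mathbf 1[u_k-u_{k+1}\ge2]\\
&+\chi_k\mathbf 1[v_k-v_{k+1}\ge2]+\chi_k\chi_{k+1}\mathbf 1[v_k-u_{k+1}\ge3].
\end{aligned}\tag{7}
$$

A *link* is the hop of a given particle between two given adjacent sites. We give each link its own amplitude, so that $E$ becomes a sum over sets of links, each link being crossed an even number of times. A set that splits into two decoupled parts does not contribute, because their energies add.

We assign to bond $k$ the rightward links of cluster $k$ and the leftward links of cluster $k+1$. Three rightward links need names:

- $a_k$, the first step of the right particle of cluster $k$;
- $s_k$, its second step;
- $f_k$, the first step of the left particle, which exists only for an $A$.

Every rightward link of bond $k$ requires that $a_k$ has been crossed. The mirror moves of cluster $k+1$ are $\bar a_k,\bar s_k,\bar f_k$. We call $a_k,\bar a_k$ the *roots* of bond $k$, and $f_k,\bar s_k,s_{k-1},\bar f_{k-1}$ the *probes* of cluster $k$. No link probes two clusters.

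Equation (7) implies three facts about a set of links.

1. If bond $k$ carries no link, then $e_k=0$ and its two sides decouple.
2. If cluster $k$ is an $A$ without a probe, bonds $k-1$ and $k$ decouple. Indeed, $v_k\le0$ is then set by bond $k-1$ and $u_k\ge0$ by bond $k$, and all terms proportional to $\chi_k$ vanish.
3. If cluster $k$ has no probe and at most one adjacent bond carries links, the contribution does not depend on the type of cluster $k$. This is because the terms proportional to $\chi_k$ again vanish.

A set contributing to Eq. (5) thus needs a root on every bond between the two end clusters, and a probe for every $A$ in $z$. At each end cluster it also needs either a probe or a root on the outer bond. This makes at least $\|z\|+3$ links, which establishes the order in Eq. (6).

In a set of exactly this size each bond has a single root, and so points either right or left. Let a link symbol equal 1 while the link is crossed, and 0 otherwise. For a bond pointing right, Eq. (7) reduces to

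$$
e_{k-1}=\begin{cases}a_{k-1}(1-a_k), & \text{cluster }k=B,\\ a_{k-1}(1-f_k)+s_{k-1}(1-a_k), & \text{cluster }k=A.\end{cases}\tag{8}
$$

A bond pointing left gives the mirror image. If both bonds point toward a cluster, that cluster does not move and the set decouples. If both point away from it, they are coupled only by exclusion, since a particle cannot move in both directions. The excluded pair is $(\bar a_{k-1},a_k)$ for a $B$. For an $A$ it is $(\bar a_{k-1},f_k)$ or $(\bar f_{k-1},a_k)$.

### C. Sign and magnitude of the interactions

Set $V=1$ and expand the logarithm of the imaginary-time return amplitude. At leading order each link stays crossed during a single time interval. The energy coefficient is minus the integral of the connected weight over these intervals, modulo an overall translation.

By Eq. (8), a root with interval $I$ has weight $e^{-|I|}$, and a probe is confined to the interval of its root. Two links coupled by a product term contribute the Mayer factor $e^{|I\cap I'|}-1$. An excluded pair contributes $-1$ when its intervals overlap. The couplings form a chain, so the connected weight is the product of these factors.

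We integrate along the chain with three operators acting on functions of $\ell=|I|$:

$$
\begin{aligned}
(\mathcal C\phi)(\ell)&=\int dI'\,e^{-|I'|}\big(e^{|I\cap I'|}-1\big)\phi(|I'|),\\
(\mathcal U\phi)(\ell)&=\int_0^\infty dx\,xe^{-x}\phi(\ell+x),\\
(\mathcal D\phi)(\ell)&=\int_0^\ell dx\,(\ell-x)e^{-x}\phi(x).
\end{aligned}\tag{9}
$$

Here $dI'$ integrates over both endpoints. The operator $\mathcal U$ sums over the root containing a given probe $f$. The operator $\mathcal D$ sums over a probe $s$ of unit energy inside a given root. We write $\langle\phi\rangle=\int_0^\infty e^{-\ell}\phi\,d\ell$.

*Interior clusters.* By Eq. (8), a cluster between two bonds of the same direction acts as

$$
T_B=\mathcal C,\qquad T_A=\mathcal C\mathcal U+\mathcal D\mathcal C.
$$

Two intervals of lengths $\ell,\ell'$ overlap for shifts of total measure $\ell+\ell'$. Hence a cluster from which both bonds point away contributes $-M_B$ or $-M_A$, with

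$$
\begin{aligned}
M_B(\phi,\phi')&=\langle\phi\rangle\langle\ell\phi'\rangle+\langle\ell\phi\rangle\langle\phi'\rangle,\\
M_A(\phi,\phi')&=M_B(\mathcal U\phi,\phi')+M_B(\phi,\mathcal U\phi').
\end{aligned}\tag{10}
$$

*End clusters.* Integrating $e^{-|I'\setminus I|}$ over all $I'$ that meet $I$ gives $\ell^2/2+2\ell+1$. Integrating $e^{-|I'|}$ gives $\ell+1$. Thus $\mathcal C1=\ell^2/2+\ell$.

Suppose the inner bond points away from the end cluster. An $A$ then admits the probe $f$, while a $B$ admits an outer root that is either coupled or excluded. If the inner bond points toward the end cluster, the probe $s$ has energy 1 for an $A$ and 0 for a $B$, and a $B$ also admits a coupled outer root. The differences "$A$ minus $B$" required by Eq. (5) are therefore

$$
\begin{aligned}
\text{away:}&\quad \tfrac12\ell^2-\big[\mathcal C1-(\ell+1)\big]=1,\\
\text{toward:}&\quad \mathcal D1-\big[\tfrac12\ell^2+\mathcal C1\big]=-\rho(\ell),\qquad \rho(\ell)=\ell^2+1-e^{-\ell}.
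\end{aligned}\tag{11}
$$

*Result.* The inner bonds either all point the same way, or all point away from one interior cluster. Both kinds of chain have negative weight, and so raise the energy. For $z=z_1\cdots z_m$,

$$
\begin{aligned}
\kappa_z={}&\langle T_{z_1}\cdots T_{z_m}\rho\rangle+\langle T_{z_m}\cdots T_{z_1}\rho\rangle\\
&+\sum_{k=1}^mM_{z_k}\big(T_{z_{k-1}}\cdots T_{z_1}\rho,\;T_{z_{k+1}}\cdots T_{z_m}\rho\big).
\end{aligned}\tag{12}
$$

Using $\langle\rho\rangle=5/2$, $\langle\ell\rho\rangle=27/4$ and $\langle\mathcal C\rho\rangle=\langle\rho\,\mathcal C1\rangle=157/8$, we obtain

$$
U_\varnothing\simeq5\,t^6/V^5,\qquad U_B\simeq73\,t^8/V^7.
$$

All kernels in Eq. (12) are nonnegative. From $e^x-1\ge x$ we get $\mathcal C\ell\ge2\ell$. Also $\mathcal U\ell\ge\ell$ and $\rho\ge\ell$. Hence $\kappa_z\ge2^{m+1}$, which together with $\kappa_\varnothing=5$ completes the derivation of Eq. (6).

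## IV. Phase diagram

### A. Hierarchy of cluster manifolds

The couplings in Eq. (4) have different orders in $\varepsilon$, so they lift the degeneracy in stages. At each stage the surviving configurations are all concatenations of two words $X,Y$, which form a standard pair in the sense of Ref. [11]. Let $q_X=\|X\|$, let $p_X$ count the $A$'s in $X$, and likewise for $Y$. The pair has the following properties, for some word $z$.

(a) $X$ ends in $B$, $Y$ ends in $A$, $XY=zBA$ and $YX=zAB$.

(b) Every infinite concatenation of $X$'s and $Y$'s begins with $z$.

(c) The exchanges $AB\leftrightarrow BA$ that stay among the concatenations are exactly $XY\leftrightarrow YX$.

(d) $p_Yq_X-p_Xq_Y=1$.

These hold for $(X,Y)=(B,A)$ with $z$ empty. Forbidding $YY$ produces the pair $(X,XY)$, with $z$ replaced by $Xz$. Properties (a), (b) and (d) follow by substitution. Property (c) holds because the only exchange that avoids $YY$ is $X\cdot XY\leftrightarrow XY\cdot X$. In the same way, forbidding $XX$ produces $(YX,Y)$, with $z$ replaced by $Yz$.

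Put $q=q_X+q_Y=\|z\|+3$. Through order $2q$, Eq. (4) involves only words $Az'A$ with $\|z'\|\le\|z\|$. Consider an occurrence that starts inside a given $X$ or $Y$, which by (b) is followed by $z$. If the occurrence lies within $Xz$ or $Yz$, it is present whatever the arrangement. If it extends further, then $z'$ contains $z$. In that case $z'=z$, and the occurrence starts at the last block of a $Y$.

By (a) and (b), a concatenation starting with $X$ begins with $zB$, and one starting with $Y$ begins with $zA$. The exceptional occurrences therefore count the pairs $YY$. Through order $2q$ the diagonal energy is

$$
E=\alpha\,\mathcal N_X+\beta\,\mathcal N_Y+\tfrac12U(\mathcal N_{XX}+\mathcal N_{YY}),\qquad U=\kappa_zV\varepsilon^{2q}, \tag{13}
$$

with constants $\alpha,\beta$. The counts now refer to the decomposition into $X$ and $Y$, and we used $\mathcal N_{XX}-\mathcal N_{YY}=\mathcal N_X-\mathcal N_Y$. Both $\mathcal N_X$ and $\mathcal N_Y$ are fixed by $N$ and $L$.

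If $2q<r$, then $U\gg J$, and the outcome depends on how $\nu$ compares with $(p_X+p_Y)/q$. If $\nu$ is smaller, $YY$ is eliminated. If it is larger, $XX$ is eliminated. If they are equal, the crystal $\cdots XYXY\cdots$ is selected.

This is the Farey construction starting from $0/1$ and $1/2$, which generates every reduced fraction between them once. We thus obtain a crystal at each $\nu=p/q$ with $q<r/2$.

### B. Low-energy degrees of freedom: the XXZ model

For any other $\nu$, the descent reaches a pair with $2(q_X+q_Y)\ge r$. Virtual excursions from its manifold cost at least of order $V\varepsilon^{r-1}$, so they contribute $O(\varepsilon J)$. As for hard rods [12], we regard each $X$ or $Y$ as one site, with $m_k=1$ for $Y$ and $m_k=0$ for $X$. By (c) and Eq. (13), up to a constant and a boundary twist,

$$
H_{\rm eff}=-J\sum_k(S_k^+S_{k+1}^-+\mathrm{h.c.})+2\Delta J\sum_km_km_{k+1}+O(\varepsilon J). \tag{14}
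$$

Here $\Delta=\kappa_z/2\ge2$ if $2(q_X+q_Y)=r$, and $\Delta=0$ otherwise. The filling $y=\langle m_k\rangle$ is given by $y/(1-y)=(\nu q_X-p_X)/(p_Y-\nu q_Y)$.

The exact solution of this chain [1,13] gives the following. For $\Delta>1$ and $y=1/2$ it is gapped and Néel ordered. For $\Delta>1$ and $y\ne1/2$ it is a $c=1$ liquid with Luttinger parameter $K_{\rm XXZ}>1/4$. For $\Delta=0$ it is a $c=1$ liquid with $K_{\rm XXZ}=1$.

The Néel states supply the crystals with $q=r/2$. The first two have $\Delta=5/2$ (at $r=6$, $n=1/5$) and $\Delta=73/2$ (at $r=8$, $n=1/7$).

In the liquids, an umklapp term at a filling with denominator $d$ has scaling dimension $d^2K_{\rm XXZ}$. This is at least 4 for $\Delta=0$ and exceeds $9/4$ for $\Delta>1$. All such terms are therefore irrelevant. The resulting crystals for the shortest ranges are:

| Range $r$ | Crystalline values of $\nu$ |
|---|---|
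| 2 to 5 | none |
| 6, 7 | $1/3$ |
| 8, 9 | $1/4,\ 1/3$ |
| 10, 11 | $1/5,\ 1/4,\ 1/3,\ 2/5$ |

### C. Correlation functions

Let $L_X=q_X+r(q_X-p_X)$ be the length of $X$, and likewise for $Y$. Put $\bar L=(1-y)L_X+yL_Y$. By (d), replacing one $X$ by a $Y$ creates the excess charge

$$
q_Y-q_X-n(L_Y-L_X)=\frac{q_YL_X-q_XL_Y}{\bar L}=\frac r{\bar L}.
$$

In a liquid with Luttinger parameter $K$, the particle-number variance in a segment of length $x$ grows as $(K/\pi^2)\ln x$. The number of clusters in the segment fluctuates $r$ times less than the number of particles. Therefore, as $\varepsilon\to0$,

$$
K=\Big(\frac r{\bar L}\Big)^2K_{\rm XXZ},\qquad \gamma_1=\frac{2K}{r^2}. \tag{15}
$$

Here $\gamma_1$ is the exponent of the cluster oscillation $\cos(k_1x)/x^{\gamma_1}$ in the density correlations, with $k_1=2\pi(1-n)/r$. It was left undetermined in Ref. [3]. For $r\le5$ we simply have $K=(1-n)^2$. For $r=2$ this gives $\gamma_1=9/50$ at $n=2/5$ and $\gamma_1=8/49$ at $n=3/7$.

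## V. Resilience of the phase diagram in the thermodynamic limit

Perturbation theory takes $\varepsilon\to0$ at fixed size. We now take the thermodynamic limit first. Let $e(n)$ be the limiting ground-state energy per site of Eq. (1), which is convex. The width of the Mott plateau at density $n$ is $\delta\mu=e'(n+)-e'(n-)$.

**Theorem.** *Let $X,Y,z$ be the words at which the descent of Sec. IV stops for a given $\nu\in(0,1/2)$.*

*(i) Suppose $\nu=p/q$ in lowest terms with $q<r/2$, and let $0<\eta<1$. For all sufficiently small $\varepsilon>0$,*

$$
\delta\mu\ \ge\ (1-\eta)\,\frac{q}{rn}\,\kappa_zV\varepsilon^{2q}. \tag{16}
$$

*Moreover, the ground states have crystalline long-range order along a sequence of diverging sizes.*

*(ii) For any other $\nu$, as $\varepsilon\to0$,*

$$
e(n)=e_0(n)+\frac J{\bar L}\,e_\Delta(y)+o(J). \tag{17}
$$

*Here $Je_\Delta(y)$ is the ground-state energy per site of the XXZ chain (14), and $e_0$ is affine in $n$ on each interval with the same $X,Y$. In particular, $\delta\mu=o(J)$ unless $\nu$ has denominator $r/2$.*

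Contour expansions for fluctuation-induced order were developed for two or more dimensions in Ref. [14]. We use their local change of basis, followed by a direct Peierls argument in space-time. The idea of bounding quantum energy barriers by a variational comparison also appears in Ref. [15]. Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and of the system size.

### A. Local normal form

By the Perron-Frobenius theorem, the ground state of Eq. (1) is positive and translation invariant. We may therefore work with cyclic gap sequences, on which a hop of particle $j$ moves one unit between $g_{j-1}$ and $g_j$.

Let $\mathcal H=H-\mu N+PL$, with diagonal part $\mathcal H_0$. Our choices of $\mu$ and $P$ will lie within $O(V\varepsilon^2)$ of $V(1+1/r)$ and $V/r$, the values at which $\mathcal H_0=VF$.

For any $h\le r$ there is an anti-Hermitian $S=\sum_j\sum_{k\le h}\varepsilon^kS_{k,j}$ such that, in operator norm,

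$$
e^S\mathcal He^{-S}=\mathcal H_0+V\sum_j\sum_{k=1}^h\varepsilon^kZ_{k,j}+O(NV\varepsilon^{h+1}),\qquad[Z_{k,j},F]=0. \tag{18}
$$

To see this, note that the terms already present at order $k$ form a sum of local operators. Take $Z_{k,j}$ to be the $F$-conserving part of the $j$th one. Cancel the rest with $S_{k,j}$, which requires dividing by a nonzero integer change of $F$. The error bound is Taylor's formula, since every nested commutator has norm $O(N)$.

Both $S_{k,j}$ and $Z_{k,j}$ are bounded sums of products of $k$ hops and diagonal factors. Choose $R>r$ so that each of them, together with the terms of $F$ that it can change, involves at most $R$ consecutive gaps.

Suppose these $R$ gaps are unexcited and $k<r$. Conservation of $F$ keeps them unexcited, and $k$ hops cannot change a gap by $r$. Hence the off-diagonal part of $Z_{k,j}$ acts only between excited strings.

On unexcited rings, Eq. (18) reproduces Eq. (4) through order $h$. Indeed, the two effective Hamiltonians differ by a change of basis whose off-diagonal elements are $O(\varepsilon^r)$.

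We will use two operations on gaps that have definite values.

*Resetting.* In an excited string, reset to $r$ one gap outside $\{0,r\}$, or one of two adjacent zeros. By Eq. (2), $F$ decreases by some $\delta F\ge\max\{1/r,w(g)\}$, whatever the other gaps are. The remaining terms change by $O(t\,\delta F)$. The energy thus drops by at least $V\delta F/2$.

*Excision.* If the same string of $R$ gaps occurs twice in an unexcited stretch, we call the part from the start of one occurrence to the start of the other a *loop*. Removing it lowers the normal-form energy by exactly the energy per period of its periodic repetition. We call this the energy of the loop.

Suppose that $\mu,P$ are such that the loops $X$ and $Y$ have energy $o(U')$, for the coupling $U'$ of every earlier stage of the descent. Then, for small $\varepsilon$:

> **(L)** A loop of bounded length that is eliminated at the stage with coupling $U'$ has energy at least $U'/2$.

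Indeed, by Eq. (13) at that stage, its energy is $U'$ times the number of forbidden pairs, plus a linear function of the two word counts, plus $o(U')$. The loops $X$ and $Y$ have no forbidden pairs, and their counts are linearly independent. So the linear function is $o(U')$ as well.

### B. Energy cost of defects

For part (i) take $h=2q$ and set $W=V\varepsilon^{2q+1}$. Choose $\mu,P$ so that Eq. (13) for $\mathcal H$ has $\beta=-\alpha$ and $|\alpha|\le(1-\eta)U/2$. A loop made of $X$ and $Y$ then has energy

$$
(U/2+\alpha)\,\mathcal N_{XX}+(U/2-\alpha)\,\mathcal N_{YY}.
$$

With (L), it follows that crystalline loops have zero energy, and that all other loops of bounded length cost at least $cU$.

*Choice of size.* Let $G(N)$ be the lowest eigenvalue of $\mathcal H$ over all $L$. The trial state $e^{-S}|\text{crystal}\rangle$ gives $G(N)\le C_0WN$ when $q$ divides $N$. Thus $G(N)-2C_0WN$ is unbounded below and attains infinitely many record lows. We fix a large record $N$ and a minimizing $L$. Then

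$$
G(N')\ge G(N)-2C_0W(N-N')\qquad(N/2\le N'\le N). \tag{19}
$$

*Windows.* Let $I_j$ consist of the $R_1=q(2q+2)$ gaps following particle $j$. Let $I_j^m$ be $I_j$ extended by $2^R+(m+1)R$ gaps on each side, and put $\Lambda_j=I_j^{h+4}$. Call a set $\mathcal S$ of indices *sparse* if its elements are at least $2|\Lambda_j|$ apart.

For sparse $\mathcal S$, keep in $S$ only the terms whose index lies in some $\Lambda_j$, $j\in\mathcal S$. In this *dressed frame*, $\mathcal H$ equals a sum of local terms up to an error $CW|\mathcal S|$. The terms touching $I_j^h$ are those of Eq. (18). The terms near the ends of $\Lambda_j$ do not depend on its length.

Let $\Pi_j$ project on the event that $I_j^0$ is excited. Let $\Pi_j^*$ project on the event that $I_j^0$ is unexcited but $I_j$ is not a piece of the crystal. We claim that, in the dressed frame,

$$
\mathcal H-G(N)\ \ge\ \sum_{j\in\mathcal S}\big(cV\,\Pi_j+cU\,\Pi_j^*-CW\big). \tag{20}
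$$

First, in the event $\Pi_j^*$ the window $I_j^0$ contains a non-crystalline loop. Each of its two margins contains a loop, by the pigeonhole principle. If both loops are crystalline, each margin contains every crystalline string of $R$ gaps. Choosing the same string in both margins gives a loop that covers $I_j$, and this loop is not crystalline.

Now take any state. Let $\pi_m$ be the expected number of $j\in\mathcal S$ for which $I_j^m$ is excited. For $m\le h$, measure all gaps in these windows. This affects only off-diagonal parts of the $Z_{k,i}$, so the mean energy changes by at most $Ct\,\pi_{m+1}$.

Next, reset one gap in each window found excited. If $m=0$, also excise a non-crystalline loop in each window where $\Pi_j^*=1$. At most $C|\mathcal S|$ particles are removed. After undoing the dressing on the new ring, Eq. (19) shows that the resulting state has energy at least $G(N)-CW|\mathcal S|$. With $\mathcal E=\langle\mathcal H\rangle-G(N)+CW|\mathcal S|$, we obtain

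$$
cV\pi_m+\delta_{m0}\,cU\sum_{j\in\mathcal S}\langle\Pi_j^*\rangle\ \le\ \mathcal E+Ct\,\pi_{m+1}. \tag{21}
$$

Iterating downward from $\pi_{h+1}\le|\mathcal S|$ gives $t\pi_1\le C\varepsilon\mathcal E+CW|\mathcal S|$. Inserting this into the case $m=0$ proves Eq. (20).

### C. Mott plateaux

A perfect crystal is a sequence of integer positions $\xi_i$ with the gaps of $\cdots XYXY\cdots$. Define

$$
d_j=\min_\xi\sum_{i=j}^{j+R_1}|x_i-\xi_i|.
$$

The difference of two distinct crystals is nonzero and $q$-periodic. They are therefore at distance at least $2q+2$ on any $R_1$ consecutive particles. So while $d_j\le q$, the nearest crystal is unique and cannot change by a hop. It also agrees with the nearest crystal for $j+1$ if $d_{j+1}\le q$.

If $I_j$ is unexcited, then $x_i-\xi_i$ is constant modulo $r$ across the window. Since $r>2q$, either $d_j=0$ or $d_j\ge2q+1$.

Let $\Theta_j=\mathbf 1[d_j>q]$. Let $\Gamma_j$ be the sum, with amplitude $+t$, of the hops between $d_j=q$ and $d_j=q+1$. In the dressed frame,

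$$
\Theta_j\le\Pi_j+\Pi_j^*+C\varepsilon,\qquad \Gamma_j\le Ct\,\Pi_j+CW. \tag{22}
$$

The first bound holds because the dressing of one window is $1+O(\varepsilon)$. For the second, we start from $\Gamma_j\le Ct\,\mathbf 1[d_j\in\{q,q+1\}]$. An unexcited window needs at least $q$ hops to reach these values, so the dressing takes it there with amplitude $O(\varepsilon^q)$. Finally, $t\varepsilon^{2q}=W$.

Combining Eqs. (20) and (22), for any fixed $\sigma>0$ and small $\varepsilon$,

$$
\mathcal H-\sum_{j\in\mathcal S}\big[(e^\sigma-1)\Gamma_j+cU\Theta_j\big]\ \ge\ G(N)-C_\sigma W|\mathcal S|. \tag{23}
$$

This is an operator inequality, so it holds in the original frame too.

The off-diagonal elements of $\mathcal H$ are nonpositive, so its ground state defines a stationary probability measure on imaginary-time histories. Divide time into rows of duration $T=\sigma/(cU)$. The boxes labeled by a row and an index $j$ tile a cylinder. Call a box *bad* if $\Theta_j=1$ at some time in it.

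In a bad box, either $\Theta_j=1$ throughout or a hop of $\Gamma_j$ occurs. The indicator of a bad box is thus at most

$$
\exp\Big[-\sigma+\sigma\,\#\{\text{hops of }\Gamma_j\}+cU\int\Theta_j\,d\tau\Big].
$$

Take $m$ boxes whose indices are sparse in each row. By the Feynman-Kac formula, inserting these factors replaces $\mathcal H$ in each row by the left side of Eq. (23). Bounding the propagator of each row by its norm gives

$$
\mathrm{Prob}(\text{all }m\text{ boxes are bad})\le e^{-(\sigma-C_\sigma WT)m}\le e^{-(\sigma-1)m},
$$

because $WT=O(\varepsilon)$.

Any $m$ boxes contain at least $m/(4|\Lambda_j|)$ that are sparse in each row. There are at most $8^m$ paths of $m$ boxes from a given box, allowing diagonal steps. Choose $\sigma$ large and then $\varepsilon$ small. The probability of a self-avoiding bad path of length $m$ from a given box is then at most $\theta^m$, with $\theta$ as small as we wish.

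Almost surely, then, there is no infinite bad path. By planar duality, a circuit of good boxes winds around the cylinder. The nearest crystal is the same along the entire circuit. Since $x_{i+N}=x_i+L$, it satisfies $\xi_{i+N}=\xi_i+L$. Hence $N/L$ equals the crystal density $n$ exactly.

Summing the same bound over separating contours shows that any two boxes in a row are joined by a good path, with probability close to one uniformly in their distance. They then follow the same perfect crystal. This is the long-range order asserted in the theorem.

We have shown that, for every allowed $P$, the minimizing length is $N/n$ for arbitrarily large $N$. Therefore $[e(n)+P]/n\le[e(n')+P]/n'$ for all $n'$. This says that $e$ has a supporting line of slope $[e(n)+P]/n$ at $n$.

At fixed $\alpha+\beta=0$ we have $d\alpha/dP=L_X-q_X/n=r/q$. The allowed values of $P$ thus fill an interval of length $(1-\eta)qU/r$, which proves Eq. (16).

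### D. Equation of state

For part (ii) take $h=r$. Choose $\mu,P$ so that the loops $X$ and $Y$ have zero energy through order $r-1$. By Eq. (13), all their concatenations then do too. On these concatenations, $J\sum_jZ_{r,j}$ is the XXZ chain (14) plus terms linear in $N$ and $L$. Dressing its ground state with $e^{-S}$ gives the upper bound in Eq. (17).

For the lower bound, fix any $R'\ge R$. Let $\mathcal N'$ count the strings of $R'$ consecutive gaps that occur in no concatenation of $X$ and $Y$. The terms of Eq. (18) of order below $r$, including $\mathcal H_0$, are bounded below by

$$
c\,(J/\varepsilon)(F+\mathcal N'),
$$

with $c$ depending on $R'$. To see this, first bound their off-diagonal part below by $-CtF$. Then reset gaps until the ring is unexcited. Each reset gains at least $cV\delta F$ and changes $\mathcal N'$ by at most $R'$. Finally, decompose the unexcited ring into loops of bounded length by repeated excision, using strings of length $R'$. Each loop either is a concatenation, with zero energy, or costs at least $cV\varepsilon^{r-1}$ by (L).

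The remaining terms of Eq. (18) are $O(JN)$, as is the upper bound. The dressed ground state therefore has $\langle F+\mathcal N'\rangle\le C\varepsilon N$, and its energy is at least $J\sum_j\langle Z_{r,j}\rangle-C\varepsilon JN$.

Let $N\to\infty$ and then $\varepsilon\to0$. By these bounds, the local density matrices converge along a subsequence to a translation-invariant state. This state has the prescribed density and, since $R'$ was arbitrary, is supported on concatenations of $X$ and $Y$.

A long segment of it can be closed into a ring of such words at bounded cost, after measuring the gaps near its ends. By convexity, its energy density is therefore at least that of the XXZ ground state at filling $y$. This proves Eq. (17).

The convex functions $(e-e_0)/J$ thus converge pointwise. Their one-sided derivatives converge wherever the limit is differentiable. The function $e_\Delta$ is differentiable on $0<y<1$, except at $y=1/2$ when $\Delta>1$ [13]. This gives the last assertion of the theorem. ∎

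## VI. Conclusion and outlook

We have extended the strong-coupling theory of the cluster Luttinger liquid from $r=2$ to all ranges. Cluster exchange appears at order $r$, while the repulsion that stabilizes a cell of $q$ particles appears at order $2q$. Their competition produces a finite Farey staircase of crystals, $q\le r/2$, separated by $c=1$ liquids with explicit exponents. For $r\ge7$, the breakdown of the liquid is a theorem about Eq. (1) at small nonzero tunneling.

Our estimates do not give a useful value of $V/t$ for the onset of the crystals, and they do not reach the $c=3/2$ transition at intermediate coupling. It remains open whether the crystals melt first into a cluster liquid or directly into the ordinary one. It would also be interesting to extend the counting of Sec. III to higher densities, where larger clusters form.
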